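\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title{Semi-terminal modifications as ample models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujita's theorem on semi-canonical and semi-terminal
modifications of demi-normal pairs. One construction yields both
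modifications, and quasi-projectivity is not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

A normal surface has a minimal resolution, and contracting the exceptional
$(-2)$-curves gives a model with du Val singularities and relatively ample
canonical divisor. The higher-dimensional analogues, terminal and canonical
modifications, exist by \cite{BCHM}. For surfaces with double curves, the
minimal resolution is replaced by the minimal semi-resolution of
\cite[\S 4]{KSB}. Fujita \cite{fujita} found a common generalization of these
results. The purpose of this article is to give a simpler proof of his theorem,
in the following form (see Section \ref{prelim_section} for the terminology).

\begin{thm}[Main Theorem]\label{mainthm}
For every demi-normal pair $(X,\Delta)$, with $K_X+\Delta$ not necessarily
$\Q$-Cartier, the following hold.
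\begin{enumerate}
\item\label{main1}
$(X,\Delta)$ has a semi-canonical modification, unique up to isomorphism
over $X$.
\item\label{main2}
$(X,\Delta)$ has a semi-terminal modification which is projective over $X$.
\end{enumerate}
\end{thm}

\begin{remark}
This is \cite[Theorem 1.1]{fujita}, except that \eqref{main2} is stated there
for quasi-projective $X$. The original proof of \eqref{main1} follows \cite{OX}
and uses Koll\'ar's gluing theory \cite[Chapter 5]{SingBook}. The original
proof of \eqref{main2} runs a minimal model program (MMP) on non-normal
varieties. Each step uses the contraction theorem for semi-log-canonical pairs
\cite{fujino}, a demi-normalization and \eqref{main1}. Termination is shown by
lifting the steps to a second, $\Q$-factorial program. We need neither the
non-normal program, nor the results of \cite{fujino}, nor the gluing theory.
\end{remark}

The idea is as follows. We take a resolution $V$ of the normalization of $X$,
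with a smooth boundary $B_V$ containing the strict transform $S_V$ of the
conductor. We also take a relatively ample divisor $H$ whose restriction to
$S_V$ is invariant under the gluing involution $\iota$. For a small rational
number $t\geq 0$, we consider
\begin{equation}\label{formula}
Y_t:=\Proj_X\bigoplus_{m\geq 0}
\bigl\{s\in h_*\sO_V(mr(K_V+B_V+tH))\bigm| \iota(s|_{S_V})=s|_{S_V}\bigr\},
\end{equation}
where $h\colon V\to X$ is the natural morphism and $r$ is large and divisible.
Then \emph{$Y_0$ is the semi-canonical modification, and $Y_t$ is a
semi-terminal modification for $0<t\ll 1$}. The normalization of $Y_t$ is the
ample model of $K_V+B_V+tH$, which exists by \cite{BCHM}. A single identity of
divisors, \eqref{key} below, controls its singularities and shows that $\iota$
acts on its conductor. This conductor is normal, so the gluing amounts to taking
the invariants of a group of order two.

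Several ingredients have appeared before. The vanishing of the different on the
conductor, and Lemma \ref{cond_lem} for $t=0$, are in
\cite[Remark 2.4 and Proposition 3.6]{fujita}. Ambro and Koll\'ar
\cite[Theorems 7 and 9]{AK} showed that an MMP with scaling which avoids the log
centers on the conductor restricts to an MMP on the conductor, and hence
respects the involution. They then apply the gluing theory to each step; see
also \cite{hashizume}. Lemma \ref{cond_lem} is a one-step form of their
comparison. Landi \cite{landi1,landi2} proved a finite generation theorem for
semi-dlt pairs without the gluing theory, using an ample perturbation, induction
on the dimension and a semi-ampleness theorem for semi-log-canonical pairs. The
integrality argument in Section \ref{glue_section} is the one used there, and
goes back to the classical pinching construction (cf.\ \cite{ferrand}). That the
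outputs of an MMP with scaling can be patched over a base which is not
quasi-projective is known from \cite{VP,LM}. Our proof does not rely on the
results mentioned in this paragraph.

We work over $\C$. A \emph{variety} is a reduced, separated, equidimensional
scheme of finite type. Results on irreducible normal varieties are applied
componentwise. An open subset is \emph{big} if its complement has codimension at
least $2$. For discrepancies and the MMP we follow \cite{KoMo}.

\section{Preliminaries}\label{prelim_section}

We recall the definitions of \cite[\S 2]{fujita} and state the results which we
quote.

\begin{definition}
A closed point of a variety is a \emph{double normal crossing} (\emph{dnc})
point if its completed local ring is $\C[[x_0,\dots,x_n]]/(x_0x_1)$, and a
\emph{pinch} point if this ring is $\C[[x_0,\dots,x_n]]/(x_0^2-x_1^2x_2)$. A
variety $X$ is \emph{demi-normal} if it is $S_2$ and some big open subset has
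only smooth and dnc points.

In this case let $\nu_X\colon\bar X\to X$ be the normalization. The
\emph{conductor divisors} $D_X\subset X$ and $D_{\bar X}\subset\bar X$ are the
reduced closures of the set of dnc points and of its preimage. Exchanging the
two points above a dnc point gives a birational involution $\iota$ of
$D_{\bar X}$ over $X$.
\end{definition}

\begin{remark}\label{node_rmk}
Near a dnc point, the local model $(x_0x_1=0)$ shows the following.
\begin{enumerate}
\item\label{node1}
A regular function on $\bar X$ comes from $X$ if and only if its restriction to
$D_{\bar X}$ is $\iota$-invariant.
\item\label{node2}
A generator of $\omega_X$ pulls back to a generator of
$\omega_{\bar X}(D_{\bar X})$, and $\iota$ changes the sign of its residue.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{demi-normal pair} $(X,\Delta)$ consists of a demi-normal variety and a
$\Q$-divisor with coefficients in $[0,1]$ having no component in $D_X$. Put
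$B_{\bar X}:=(\nu_X)^{-1}_*\Delta+D_{\bar X}$.
\begin{enumerate}
\item
The pair is \emph{semi-canonical} if $K_X+\Delta$ is $\Q$-Cartier and
$(\bar X,B_{\bar X})$ is canonical, that is, $a(E,\bar X,B_{\bar X})\geq 0$ for
all exceptional divisors $E$ over $\bar X$.
\item
It is \emph{semi-terminal} if, in addition, equality holds only when the center
of $E$ on $\bar X$ has codimension $2$ and lies in $\lfloor B_{\bar X}\rfloor$.
\end{enumerate}
\end{definition}

\begin{example}\label{smooth_ex}
If $V$ and $\Supp B$ are smooth and the coefficients of $B$ lie in $[0,1]$, then
$(V,B)$ is semi-terminal. Indeed, suppose that the center of $E$ has codimension
$c\geq 2$. At its generic point, choose regular parameters $x_1,\dots,x_c$ with
$B=b\cdot(x_1=0)$, where $0\leq b\leq 1$. Since $(V,\sum_i(x_i=0))$ is log
canonical there,
\[
a(E,V,B)\geq-1+(1-b)\ord_Ex_1+\sum_{i\geq 2}\ord_Ex_i\geq(c-2)+(1-b).
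\]
\end{example}

\begin{definition}\label{model_dfn}
Let $(X,\Delta)$ be a demi-normal pair. By a \emph{modification} we mean a
proper birational morphism $f\colon Y\to X$ from a demi-normal variety which is
an isomorphism over a big open subset of $X$ and near each generic point of
$D_Y$. Put $\Delta_Y:=f^{-1}_*\Delta$. We call $f$
\begin{enumerate}
\item
a \emph{semi-canonical modification} if $(Y,\Delta_Y)$ is semi-canonical and
$K_Y+\Delta_Y$ is $f$-ample;
\item
a \emph{semi-terminal modification} if $(Y,\Delta_Y)$ is semi-terminal and
$K_Y+\Delta_Y$ is $f$-nef.
\end{enumerate}
\end{definition}

\begin{definition}\label{ample_dfn}
For a projective morphism $h\colon V\to X$ and a Cartier divisor $L$ on $V$, put
$R(V,L):=\bigoplus_{m\geq 0}h_*\sO_V(mL)$. Let $\phi\colon V\dashrightarrow Z$
be a birational map over $X$ between normal varieties projective over $X$. It is
the \emph{ample model} of a $\Q$-Cartier divisor $L$ on $V$ if, on a common
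resolution $p\colon W\to V$, $q\colon W\to Z$, we have
\[
p^*L\sim_\Q q^*L_Z+F
\]
with $L_Z$ ample over $X$ and $F$ effective and $q$-exceptional. Then
$R(V,rL)\simeq R(Z,rL_Z)$ for sufficiently divisible $r$, and $\phi$ is the
natural map to $\Proj_XR(V,rL)$. In particular, the ample model is unique.
\end{definition}

Besides Hironaka's theorem, we quote the following two theorems.

\begin{thm}[{\cite[Theorem 10.54]{SingBook}, \cite{semilog}}]\label{res_thm}
Let $X$ be a variety and let $X^\circ\subset X$ be an open subset with only
smooth and dnc points. There is a projective birational morphism $X'\to X$,
which is an isomorphism over $X^\circ$, such that $X'$ has only smooth, dnc and
pinch points and $\Sing X'$ maps birationally onto the closure of
$\Sing X^\circ$.
\end{thm}

\begin{thm}\label{mmp_thm}
Let $V\to U$ be a projective birational morphism of normal quasi-projective
varieties, and let $(V,\Theta)$ be a $\Q$-factorial klt pair.
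\begin{enumerate}
\item\label{mmp1}
{\rm\cite[Corollary 1.4.2]{BCHM}}
Suppose that $C\geq 0$, that $(V,\Theta+C)$ is klt and that $K_V+\Theta+C$ is
nef over $U$. Then the $(K_V+\Theta)$-MMP over $U$ with scaling of $C$ can be
run, and it ends with a minimal model.
\item\label{mmp2}
{\rm\cite[Theorem 3.24]{KoMo}}
If $L$ is a $\Q$-divisor such that $L$ and $aL-(K_V+\Theta)$ are nef over $U$
for some $a>0$, then $L$ is semiample over $U$.
\end{enumerate}
\end{thm}

The usual bigness hypotheses are automatic here, since $V\to U$ is birational.
We also use four standard facts.

\begin{lemma}\label{std_lem}
Let $q\colon W\to Z$ be a projective birational morphism of normal varieties.
\begin{enumerate}
\item\label{negativity}
{\rm(Negativity, \cite[Lemma 3.39]{KoMo})}
If $G$ is a $q$-exceptional $\Q$-Cartier divisor and $-G$ is $q$-nef, then
$G\geq 0$ and $\Supp G$ is a union of fibers of $q$.
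\item\label{rigidity}
{\rm(Rigidity, \cite[Lemma 1.15]{debarre})}
A morphism from $W$ which contracts every $q$-contracted curve factors
through $q$.
\item\label{purity}
{\rm(Purity, \cite[21.12.12]{EGA})}
A birational morphism, not necessarily proper, from a normal variety to a smooth
variety is an open immersion if it contracts no divisor.
\item\label{adjunction}
{\rm(Adjunction, \cite[Proposition 5.51]{KoMo},
\cite[4.2 and 4.5]{SingBook})}
Let $(Z,B)$ be plt with $B\geq 0$, and let $S$ be a union of components of
$\lfloor B\rfloor$. Then $S$ is normal. There is a $\Q$-divisor $\Gamma\geq 0$
on $S$, the \emph{different}, such that the residue map gives
$\sO_Z(m(K_Z+B))|_S\simeq\sO_S(m(K_S+\Gamma))$ for sufficiently divisible $m$.
\end{enumerate}
\end{lemma}

\section{Ample models on the normalization}\label{ample_section}

From now on we fix a demi-normal pair $(X,\Delta)$. The words ample, semiample
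and nef are understood over $X$, or equivalently over $\bar X$. For a normal
variety $Z$ which is proper and birational over $\bar X$, we write $B_Z$ and
$S_Z$ for the strict transforms of $B_{\bar X}$ and $D_{\bar X}$. We regard
$\iota$ as a birational involution of $S_Z$.

\subsection{Semi-log-resolution}

The first lemma is implicit in \cite{semilog}. We deduce it from Theorem
\ref{res_thm}.

\begin{lemma}\label{res_lem}
There are a projective birational morphism $V\to\bar X$ and an ample divisor $H$
on $V$ such that $V$ and $\Supp B_V$ are smooth, $\iota$ is biregular on $S_V$,
and $\iota$ lifts to an involution of the line bundle $\sO_V(H)|_{S_V}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{res_thm} with $X^\circ$ big. Let $V_1$ be the normalization
of $X'$ and let $H_1$ represent the pullback of an ample line bundle on $X'$.
Then $V_1$ and its conductor $S_1=S_{V_1}$ are smooth, and $\iota$ acts on $S_1$
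and on $\sO_{V_1}(H_1)|_{S_1}$.

Let $\Delta_1\subset V_1$ be the strict transform of $\Supp\Delta$. We separate
it from $S_1$ by blowing up $V_1$ along the $\iota$-invariant subscheme
\[
\Sigma:=\Delta_1|_{S_1}+\iota^*(\Delta_1|_{S_1})\subset S_1.
\]
Locally $S_1=(y=0)$, $\Delta_1=(d=0)$ and $\Sigma=(y=dd'=0)$, so the blow-up is
$(uy=vdd')\subset V_1\times\pr^1_{u:v}$. The strict transform of $S_1$ is the
Cartier divisor $(v=0)\simeq S_1$, hence the blow-up is smooth along it. The
strict transform of $\Delta_1$ lies in $(u=0)$, so the two are disjoint. Further
blow-ups with centers disjoint from $(v=0)$ now give $V$ with $V$ and
$\Supp B_V$ smooth.

At each blow-up, replace the ample divisor by a large multiple of its pullback
minus the exceptional divisor. The resulting ample divisor $H$ restricts on
$S_V\simeq S_1$ to an integral combination of $H_1|_{S_1}$ and $\Sigma$. Hence
$\iota$ lifts to $\sO_V(H)|_{S_V}$.
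\end{proof}

We fix such $V$ and $H$, and put $L_t:=K_V+B_V+tH$.

\subsection{Existence of the models}

\begin{lemma}\label{exist_lem}
There is $\lambda>0$ with the following property. For each rational
$t\in[0,\lambda)$, the divisor $L_t$ has an ample model
$\phi\colon V\dashrightarrow Z$, the map $\phi^{-1}$ contracts no divisor, and
$K_Z+B_Z$ is $\Q$-Cartier and nef.
\end{lemma}

\begin{proof}
By uniqueness, ample models constructed over the members of a finite affine
cover of $X$ patch together, and $\phi_*L_t$ is then ample. So we may assume
that $X$ is affine, and treat one component of $\bar X$ at a time.

Since $\bar X$ is affine and $V\to\bar X$ is an isomorphism at the generic
points of $B_V$, there is an effective $B'\sim_\Q B_V$ having no component in
common with $B_V$. As $(V,B_V)$ is canonical, the boundary
$\Theta:=(1-\delta)B_V+\delta B'$ is klt for small rational $\delta>0$, and
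$K_V+\Theta\sim_\Q L_0$. Apply Theorem \ref{mmp_thm} \eqref{mmp1} with a general
$C\sim_\Q cH$, where $c\gg 0$. We get a minimal model $V\dashrightarrow V'$ over
$\bar X$. Let $L'_t$ be the pushforward of $L_t$ to $V'$. Let $\lambda>0$ be the
number for which the last step is $L_\lambda$-trivial, or $\lambda:=1$ if there
is no step. By the scaling rule, $L'_0$ and $L'_\lambda$ are nef, and all steps
are $L_t$-negative for $0\leq t<\lambda$.

For rational $t$ in this range, $L'_t$ is nef, and so is
$aL'_t-L'_0=(a-1)L'_{at/(a-1)}$ for $a\gg 0$. Thus $L'_t$ is semiample by
Theorem \ref{mmp_thm} \eqref{mmp2}. It defines a birational morphism
$\psi_t\colon V'\to Z_t$ onto a normal variety over $\bar X$. The map
$V\dashrightarrow Z_t$ is the ample model of $L_t$, and its inverse contracts no
divisor.

If $t>0$, then $L'_t$ is a combination of the nef divisors $L'_0$ and
$L'_\lambda$ with positive coefficients. So every curve contracted by $\psi_t$
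is contracted by $\psi_0$, and $\psi_0$ factors through $\psi_t$ by rigidity.
Therefore $K_{Z_t}+B_{Z_t}=(\psi_t)_*L'_0$ is the pullback of the ample divisor
$K_{Z_0}+B_{Z_0}$.
\end{proof}

\subsection{Singularities and the conductor}\label{key_section}

Fix a rational $t\in[0,\lambda)$ and let $\phi\colon V\dashrightarrow Z$ be as
in Lemma \ref{exist_lem}. Take a common resolution $p\colon W\to V$,
$q\colon W\to Z$ with $p$, $q$ projective and $S_W$ smooth. We define $K_V$,
$K_W$, $K_Z$ by one rational top form with simple poles along $S_V$, and
$K_{S_V}$, $K_{S_W}$, $K_{S_Z}$ by its residue. With $L_Z:=\phi_*L_t$, we have
\begin{equation}\label{amplemodel}
p^*L_t=q^*L_Z+F,\qquad F\geq 0\text{ and $q$-exceptional}.
\end{equation}
The divisor $\phi_*(tH)=L_Z-(K_Z+B_Z)$ is $\Q$-Cartier, so we may set
\[
G:=q^*\phi_*(tH)-p^*(tH).
\]
This divisor is $q$-exceptional and $-G$ is $q$-nef. By negativity, $G\geq 0$
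and $\Supp G$ is a union of fibers of $q$. Now \eqref{amplemodel} becomes
\begin{equation}\label{key}
p^*(K_V+B_V)=q^*(K_Z+B_Z)+F+G.
\end{equation}

\begin{lemma}\label{sing_lem}
The pair $(Z,B_Z)$ is canonical. If $t>0$, then it is semi-terminal.
\end{lemma}

\begin{proof}
Let $E$ be an exceptional divisor over $Z$. It is exceptional over $\bar X$, so
it is not a component of $B_V$. Hence $a(E,V,B_V)\geq 0$ by Example
\ref{smooth_ex}, and \eqref{key} gives
\[
a(E,Z,B_Z)=a(E,V,B_V)+\ord_EF+\ord_EG\geq 0.
\]

Suppose that $t>0$ and $a(E,Z,B_Z)=0$. Then $\ord_EG=0$. Since $\Supp G$ is a
union of fibers, the center of $E$ on $Z$ meets the open set
$U:=Z\setminus q(\Supp G)$. Over $U$, the divisor $p^*H$ is a pullback from $Z$.
As $H$ is ample, $p$ contracts every $q$-contracted curve over $U$, and so
$\phi^{-1}\colon U\to V$ is a morphism by rigidity. It contracts no divisor,
hence it is an open immersion by purity. Thus Example \ref{smooth_ex} applies to
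$(U,B_Z|_U)$, and the center of $E$ has codimension $2$ and lies in
$\lfloor B_Z\rfloor$.
\end{proof}

In particular $(Z,B_Z)$ is plt. By adjunction, $S_Z$ is normal and
$(K_Z+B_Z)|_{S_Z}=K_{S_Z}+\Gamma$ with $\Gamma\geq 0$.

\begin{lemma}\label{cond_lem}
We have $\Gamma=0$, and $S_V\dashrightarrow S_Z$ is the ample model of
$L_t|_{S_V}$. For sufficiently divisible $r$, the involution $\iota$ acts on the
graded $\sO_X$-algebra $R(S_Z,rL_Z|_{S_Z})$, and hence biregularly on $S_Z$.
\end{lemma}

\begin{proof}
Let $p_S\colon S_W\to S_V$ and $q_S\colon S_W\to S_Z$ be the induced birational
morphisms. No component of $S_W$ is $q$-exceptional, so $F$ and $G$ restrict to
effective divisors on $S_W$. Since $S_V$ is smooth and $B_V=S_V$ near $S_V$, the
restriction of \eqref{key} gives
\[
K_{S_W}\geq p_S^*K_{S_V}=q_S^*(K_{S_Z}+\Gamma)+F|_{S_W}+G|_{S_W}.
\]
Pushing forward to $S_Z$, we obtain
\[
0\geq\Gamma+(q_S)_*(F|_{S_W})+(q_S)_*(G|_{S_W}).
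\]
All three terms are effective. Hence $\Gamma=0$ and $F|_{S_W}$ is
$q_S$-exceptional. The restriction of \eqref{amplemodel} to $S_W$ now shows that
$S_V\dashrightarrow S_Z$ is the ample model of $L_t|_{S_V}$, and that
\[
R(S_Z,rL_Z|_{S_Z})\simeq R\bigl(S_V,r(K_{S_V}+tH|_{S_V})\bigr).
\]
By Lemma \ref{res_lem}, $\iota$ acts on the right-hand side. The natural map
from $S_V$ to the $\Proj$ of this algebra, which is $S_Z$, is equivariant.
\end{proof}

\section{Semi-canonical and semi-terminal modifications}\label{mod_section}

\subsection{Gluing}\label{glue_section}

We keep the notation of Section \ref{key_section}.

\begin{proposition}\label{glue_prop}
There is a projective modification $f\colon Y\to X$ with normalization
$\nu\colon Z\to Y$ and conductor $S_Z\subset Z$. The divisor $K_Y+\Delta_Y$ is
$\Q$-Cartier, and $\nu^*(K_Y+\Delta_Y)=K_Z+B_Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.}
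Put $R:=R(Z,rL_Z)$ and $Q:=R(S_Z,rL_Z|_{S_Z})$. We take $r$ so large and
divisible that Lemma \ref{cond_lem} applies and that the restriction $R\to Q$,
$s\mapsto\bar s$, is surjective in positive degrees. Consider the graded
$\sO_X$-subalgebra
\[
A:=\{s\in R\mid\iota\bar s=\bar s\}.
\]
We claim that $R$ is integral over $A$. We may work over an affine open subset
of $X$. The degree zero part of $R$ is finite over $\sO_X$. If $s\in R$ is
homogeneous of positive degree, choose $a,b\in R$ with
$\bar a=\bar s+\iota\bar s$ and $\bar b=\bar s\cdot\iota\bar s$. Then
$a,b\in A$. Moreover $s^2-as+b\in A$, because it restricts to zero. This proves
the claim.

Since $L_Z$ is ample, $R$ is a finitely generated $\sO_X$-algebra. So $R$ is a
finite $A$-module, and $A$ is finitely generated by the Artin--Tate lemma
\cite[Proposition 7.8]{AM}. We obtain a projective morphism
$f\colon Y:=\Proj_XA\to X$ and a finite surjection $\nu\colon Z\to Y$. As $A$ is
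the kernel of the graded $A$-linear map $R\to Q$,
$s\mapsto\bar s-\iota\bar s$, passing to the associated sheaves on $Y$ gives
\begin{equation}\label{sheaf}
\sO_Y=\{u\in\nu_*\sO_Z\mid u|_{S_Z}\text{ is $\iota$-invariant}\}.
\end{equation}

\emph{Step 2: $f$ is a modification.}
By \eqref{sheaf}, $\nu$ is an isomorphism over $Y\setminus\nu(S_Z)$, so it is
the normalization. Let $X^\circ\subset X$ be a big open subset with only smooth
and dnc points, over which $Z\to\bar X$ is an isomorphism. Over $X^\circ$ the
morphism $f$ is finite, and it is an isomorphism by \eqref{sheaf} and Remark
\ref{node_rmk} \eqref{node1}. The generic points of $\nu(S_Z)$ map to generic
points of $D_X$, which lie in $X^\circ$. Thus $Y$ has only smooth and dnc points
on a big open subset, its singular points of codimension $1$ are exactly the
generic points of $\nu(S_Z)$, and $f$ is an isomorphism near them.

Let $U\subset Y$ be open. A regular function on a big open subset of $U$ extends
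to the normal variety $\nu^{-1}(U)$. Its restriction to $S_Z\cap\nu^{-1}(U)$ is
$\iota$-invariant on a dense subset, hence everywhere. By \eqref{sheaf}, the
function is regular on $U$. So $Y$ is $S_2$. Therefore $Y$ is demi-normal with
conductor $S_Z\subset Z$, and $f$ is a modification.

\emph{Step 3: $K_Y+\Delta_Y$ is $\Q$-Cartier} (cf.\
\cite[Theorem 5.38]{SingBook}).
Fix $y\in Y$ and a sufficiently divisible $m$. The ring $(\nu_*\sO_Z)_y$ is
semilocal. So line bundles over it are trivial, and units of its quotient rings
lift to units. Working over a small neighborhood of $y$, choose a generator
$\sigma$ of $\sO_Z(m(K_Z+B_Z))$. Since $\Gamma=0$, its residue $\rho$ generates
$\sO_{S_Z}(mK_{S_Z})$, and so does $\iota^*\rho$. Hence
$\iota^*\rho=u|_{S_Z}\cdot\rho$ for a unit $u$ on $Z$. Then
\[
\tau:=u\sigma^2
\]
generates $\sO_Z(2m(K_Z+B_Z))$, and its residue $\rho\cdot\iota^*\rho$ is
$\iota$-invariant.

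Let $\omega$ generate $\omega_Y$ at a generic point of $D_Y$. By Remark
\ref{node_rmk} \eqref{node2}, $\tau/\nu^*\omega^{2m}$ is a unit of $\nu_*\sO_Z$
at this point, with $\iota$-invariant restriction to $S_Z$. By \eqref{sheaf}, it
is a unit of $\sO_Y$. Over all other points of codimension $1$, the morphism
$\nu$ is an isomorphism. Thus, near $y$, the section $\tau$ generates the
reflexive sheaf $\sO_Y(2m(K_Y+\Delta_Y))$ in codimension $1$, and hence
everywhere because $Y$ is $S_2$. So this sheaf is invertible, and its pullback
is $\sO_Z(2m(K_Z+B_Z))$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $f\colon Y\to X$ be the projective modification of Proposition
\ref{glue_prop}. Ampleness and nefness of $K_Y+\Delta_Y$ can be checked after
the finite surjection $\nu$. If $t=0$, then $K_Z+B_Z=L_Z$ is ample and $(Z,B_Z)$
is canonical by Lemma \ref{sing_lem}. So $f$ is a semi-canonical modification.
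If $0<t<\lambda$, then $K_Z+B_Z$ is nef by Lemma \ref{exist_lem} and $(Z,B_Z)$
is semi-terminal by Lemma \ref{sing_lem}. So $f$ is a semi-terminal
modification.

Uniqueness in \eqref{main1} follows by the usual argument (cf.\
\cite{OX,fujita}). Let $f'\colon Y'\to X$ and $f''\colon Y''\to X$ be
semi-canonical modifications. By Definition \ref{model_dfn}, the boundaries on
the normalizations $\bar Y'$ and $\bar Y''$ are the strict transforms of
$B_{\bar X}$. Both pairs are canonical with ample log canonical divisor. So, if
$W$ is a common resolution, both are the ample model of $K_W+B_W$, and we may
identify $\bar Y'=\bar Y''$. Let $T$ be the reduced image of this variety in
$Y'\times_XY''$. The projection $T\to Y'$ is finite and birational. It is an
isomorphism over the normal locus of $Y'$, and also over the big open subset of
$X$ where $f'$ and $f''$ are both isomorphisms. This covers all points of
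codimension $1$ of $Y'$. Since $Y'$ is $S_2$, we get $T\simeq Y'$. In the same
way $T\simeq Y''$.
\end{proof}

\begin{remark}
The isomorphism $R(Z,rL_Z)\simeq R(V,rL_t)$ and the one in the proof of Lemma
\ref{cond_lem} both come from \eqref{amplemodel}, so they commute with
restriction to the conductor. Hence $Y$ is the variety $Y_t$ of \eqref{formula}.
\end{remark}

\begin{remark}
Theorem \ref{res_thm} is needed only for $t>0$. For $t=0$, any projective
resolution $V\to\bar X$ with $\Supp B_V$ smooth and any ample $H$ will do, since
a birational involution of $S_V$ over $X$ already acts on $R(S_V,K_{S_V})$.
\end{remark}

\end{document}
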